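\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[english]{babel}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\La}{\Lambda}
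\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A dichotomy for semigroup envelopes]{A dichotomy for semigroup envelopes\\ on $L^p$-like spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we ask when a family of L\'evy semigroups has a semigroup envelope on $L^p$, that is, when its Hamilton-Jacobi-Bellman equation generates a semigroup on $L^p$. The decisive quantity is a square Dini integral of the characteristic exponents. If it diverges, a controller can steer the process into an open set of arbitrarily small measure, and there is no envelope on any function space with order continuous norm. If it converges and the exponents span a finite-dimensional space, the envelope exists on $L^p$ for all $p\in(1,\infty)$, and its generator is the supremum of the linear generators on their common domain. No symmetry, scaling or nondegeneracy is assumed. We also prove that a second order Hamilton-Jacobi-Bellman operator with measurable coefficients can generate a convex monotone $C_0$-semigroup on $L^p$ only if it is semilinear. The examples give exact thresholds for uncertain drifts, jump intensities and nonlocal Pucci operators.

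\smallskip
\noindent\emph{Key words:} Convex semigroup, semigroup envelope, L\'evy process, square Dini condition, Hamilton-Jacobi-Bellman equation

\smallskip
\noindent\emph{AMS 2020 Subject Classification:} 47H20; 60G51; 35K55; 49L20
\end{abstract}

\maketitle

\section{Introduction}

A controller who may switch at any time between several Markovian dynamics, with generators $(A_\la)_{\la\in\La}$, is led to the Hamilton-Jacobi-Bellman (HJB) equation
\begin{equation}\label{eq:hjb}
 u'(t)=\sup_{\la\in\La}A_\la u(t),\qquad u(0)=f.
\end{equation}
The same equation describes expectations under model uncertainty, cf.\ Peng \cite{Peng} and Neufeld-Nutz \cite{NN}. By an idea of Nisio \cite{Nisio}, its solution operator can be constructed as the smallest semigroup dominating all the linear ones, their semigroup envelope. On spaces of continuous functions, this works in great generality, see Denk-Kupper-Nendel \cite{DKN20} and Nendel-R\"ockner \cite{NR}. There, however, the domain of the generator need not be invariant, and one has to resort to viscosity solutions or generalized generators, cf.\ \cite{BDKN},\cite{DKNc}. On $L^p$-spaces, the situation is better. Denk-Kupper-Nendel \cite{DKN} proved that, on a Banach lattice with order continuous norm, every convex $C_0$-semigroup preserves the domain of its generator and solves its Cauchy problem in the classical sense. They proposed this as the basis of an $L^p$-semigroup theory for HJB equations.

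The reach of this theory depends on a question raised in \cite[Section 5]{DKN}: for which families of L\'evy processes does the envelope exist on $L^p(\R^d)$? It is shown there that it exists for a Brownian motion with uncertain drift and for a compound Poisson process with uncertain intensity, but not for an uncertain shift. The general existence result \cite[Theorem 5.2]{DKN} assumes a bounded operator dominating all discrete-time approximations, which has to be found case by case. Blessing-Kupper \cite{BK} treat viscous Hamilton-Jacobi equations in Orlicz hearts. We are not aware of an earlier necessary and sufficient condition in terms of the L\'evy processes.

In this work, we give such a condition. Let $(\psi_\la)_{\la\in\La}$ be the characteristic exponents, let $\psi_0$ be any one of them, and set
\begin{equation}\label{eq:omega}
 \omega(r):=\sup\big\{|\psi_\la(\xi)-\psi_0(\xi)|\colon \la\in\La,\ \xi\in\R^d,\ \re\psi_0(\xi)\le r\big\}\in[0,\infty].
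\end{equation}
Thus, $\omega(r)/r$ compares the influence of the controller with that of the noise at the time scale $1/r$. Our condition is the square Dini condition
\begin{equation}\label{eq:dini}\tag{D}
 \int_1^\infty\Big(\frac{\omega(r)}{r}\Big)^2\,\frac{\mathrm{d}r}{r}<\infty.
\end{equation}
If \eqref{eq:dini} fails, then, for every $t>0$, there are open sets of arbitrarily small Lebesgue measure in which the controller can place the process at time $t$, from almost every starting point and with probability arbitrarily close to one (Theorem \ref{thm:singular}). This excludes an envelope on $L^p$, on weighted $L^p$-spaces and on Orlicz hearts alike. If \eqref{eq:dini} holds and the exponents span a finite-dimensional space, then the envelope exists on $L^p$ for every $p\in(1,\infty)$ and is strongly continuous. Moreover, its generator $A$ is given by
\begin{equation}\label{eq:gen}
 D(A)=D(A_\la)\quad\text{for all }\la\in\La,\qquad Af=\sup_{\la\in\La}A_\la f
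\end{equation}
(Theorem \ref{thm:main}), so that \eqref{eq:hjb} itself is classically well-posed. For $p\in(1,\infty)$, this settles the question for every finite family of L\'evy processes, and for every model in which the drift, the covariance matrix and the intensities of finitely many L\'evy measures are uncertain. These measures may be singular, nonsymmetric and degenerate.

For infinite-dimensional families, \eqref{eq:dini} is necessary but not always sufficient, and the answer may depend on $p$. Here, we do not obtain a complete characterization. If the uncertainty is of lower order, we show that the critical exponent is that of the maximal operators $\sup_\la S_\la(t)$, where $S_\la$ is the semigroup generated by $A_\la$ (Theorem \ref{thm:lower}). For nonlocal Pucci operators, we find the exact criterion (Example \ref{ex:pucci}).

Condition \eqref{eq:dini} forces all covariance matrices to coincide, and this obstruction does not depend on translation invariance. We prove that, if the generator of a convex monotone $C_0$-semigroup on $L^p(\Om)$ acts on test functions as a supremum of second order operators with measurable coefficients, then all these operators have the same principal part (Theorem \ref{thm:rigid}). Hence, among second order HJB equations, the theory of \cite{DKN} on $L^p(\Om)$ applies only to semilinear ones. This is a phenomenon of fixed times. For uniformly elliptic equations, $L^p$-estimates that are stationary or integrated in time do hold, see Krylov \cite{Krylov} and, for sharp exponents, Chen-Trudinger-Wang \cite{CTW} and Hung-Wu \cite{HW}.

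The closest predecessor of our negative results is the example of a diffusion with singular transition probabilities by Fabes-Kenig \cite{FK}. Square summability as the borderline of absolute continuity goes back to Riesz products and to Kakutani \cite{Kakutani}. It also governs elliptic measures, see Fabes-Jerison-Kenig \cite{FJK} and Fefferman-Kenig-Pipher \cite{FKP}. We follow this tradition by superposing oscillations, and use random phases to make the controls on different time scales exactly independent. For the positive result, we use a nonlinear form of the perturbation theorem of Miyadera \cite{Miyadera} and Voigt \cite{Voigt}. The main difficulty is to verify its hypothesis for $p<2$. Multiplier theorems and heat kernel bounds are not available for general L\'evy processes, and plain interpolation loses the exponent $2$ in \eqref{eq:dini}. We avoid this loss by a truncation argument, which charges the error to the decay of the $L^p$-norm along the linear semigroup (Lemma \ref{lem:trunc}).

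The paper is organized as follows. Section \ref{sec:prelim} fixes the setting and contains a generation result for envelopes. The necessity of \eqref{eq:dini} is proved in Section \ref{sec:non}, and its sufficiency in Section \ref{sec:ex}. Section \ref{sec:var} deals with variable coefficients, and Section \ref{sec:examples} with examples. The appendix contains two auxiliary estimates.

\section{Notation and preliminary results}\label{sec:prelim}

We write $L^p=L^p(\R^d)$, $\|\cdot\|_p$ for its norm, $|E|$ for the Lebesgue measure of $E$, and $\|U\|_{p\to p}:=\sup_{\|f\|_p\le1}\|Uf\|_p$. Suprema of families of measurable functions are essential suprema. For continuous functions, they agree with the pointwise ones. The letters $c,C$ denote positive constants that may change from line to line.

As in \cite{DKN}, a possibly nonlinear operator is \emph{bounded} if it maps bounded sets to bounded sets. A \emph{semigroup} is a family $(S(t))_{t\ge0}$ of bounded operators with $S(0)=\mathrm{id}$ and $S(t+s)=S(t)S(s)$. It is a \emph{$C_0$-semigroup} if $S(t)f\to f$ as $t\downarrow0$ for all $f$. Its \emph{generator} is $Af:=\lim_{h\downarrow0}(S(h)f-f)/h$, defined on the set $D(A)$ where this limit exists in norm.

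Throughout, $\La$ is a non-empty set of L\'evy triplets $\la=(b_\la,\Si_\la,\nu_\la)$ with
\begin{equation}\label{eq:levy}
 \sup_{\la\in\La}\Big(|b_\la|+|\Si_\la|+\int 1\wedge|y|^2\dd\nu_\la(y)\Big)<\infty,
\end{equation}
which is the standing assumption of \cite[Section 5]{DKN}. Let $\mu_t^\la$ be the law at time $t$ of the corresponding L\'evy process, so that $\int e^{i\xi\cdot y}\dd\mu^\la_t(y)=e^{-t\psi_\la(\xi)}$. By \eqref{eq:levy},
\begin{equation}\label{eq:growth}
 \sup_{\la\in\La}|\psi_\la(\xi)|\le C(1+|\xi|^2).
\end{equation}
For $p\in[1,\infty)$, the operators $S_\la(t)f:=\int f(\,\cdot+y)\dd\mu_t^\la(y)$ form a positive contraction $C_0$-semigroup on $L^p$, with generator $A_\la$. The space $\DD:=\bigcap_{k\in\N}W^{k,1}(\R^d)$ is dense in $L^p$ and invariant under $S_\la(t)$ and $A_\la$. In particular, it is a core for $A_\la$.

We fix a reference element of $\La$, which we label by the index $0$, and write
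\[
 T:=S_0,\qquad a:=\re\psi_0,\qquad \beta_\la:=\psi_0-\psi_\la,\qquad B_\la:=A_\la-A_0.
\]
Thus, $B_\la$ is the Fourier multiplier with symbol $\beta_\la$. Further, $Ff:=\sup_{\la\in\La}|B_\la f|$. Since the function $\omega$ from \eqref{eq:omega} is nondecreasing, \eqref{eq:dini} is equivalent to
\begin{equation}\label{eq:dinisum}
 \sum_{k\ge0}4^{-k}\omega(2^k)^2<\infty,
\end{equation}
and it implies $\omega(r)/r\to0$ as $r\to\infty$.

A semigroup $S$ on $L^p$ is an \emph{upper bound} if $S(t)f\ge S_\la(t)f$ for all $\la$, $t$ and $f$. The smallest upper bound, if there is one, is the \emph{semigroup envelope}. Let $P_t$ be the set of all partitions $\pi=\{0=s_0<\dots<s_m=t\}$, and put
\[
 J_hf:=\sup_{\la\in\La}S_\la(h)f,\qquad J_\pi:=J_{s_1-s_0}\cdots J_{s_m-s_{m-1}}.
\]
These operators are always defined on $L^\infty$. We use the following result from \cite[Theorem 4.2 and Corollary 4.5]{DKN}. The envelope exists on $L^p$ if and only if, for each $t$, there is a bounded operator $C(t)$ on $L^p$ with $J_\pi f\le C(t)f$ for all $\pi\in P_t$ and $f\in L^p$. In this case, it is monotone, sublinear and given by
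\begin{equation}\label{eq:nisio}
 S(t)f=\sup_{\pi\in P_t}J_\pi f.
\end{equation}
It is a $C_0$-semigroup if $C(t)f\to f$ as $t\downarrow0$ for all $f$. We also recall that a sublinear $C_0$-semigroup consists of Lipschitz operators, has continuous orbits and grows at most exponentially, see \cite[Section 2 and Appendix A]{DKN}.

\begin{lemma}\label{lem:gen}
Let $p\in[1,\infty)$, and assume that the envelope $S$ exists on $L^p$ and is a $C_0$-semigroup. Assume that there is some $\gamma<1$ such that, for all sufficiently large $\kappa$,
\begin{equation}\label{eq:relbound}
 \|Ff\|_p\le\gamma\|(\kappa-A_0)f\|_p\quad\text{for all }f\in\DD.
\end{equation}
Then, the generator $A$ of $S$ is given by \eqref{eq:gen}.
\end{lemma}

\begin{proof}
Since $\DD$ is a core and $A_\la$ is closed, \eqref{eq:relbound} gives $D(A_0)\subset D(A_\la)$. The estimate extends to $D(A_0)$, first for maxima over finite subsets of $\La$ and then by monotone convergence. By a Neumann series, the injective operator $\kappa-A_\la$ maps $D(A_0)$ onto $L^p$, so that $D(A_\la)=D(A_0)$.

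Let $f\in D(A_0)$ and $g:=\sup_\la A_\la f\in L^p$. Then,
\[
 S_\la(h)f=f+\int_0^hS_\la(s)A_\la f\dd s\le f+\int_0^hS(s)g\dd s.
\]
Since $S_\la(h)S(s)g\le S(h+s)g$, induction over the number of partition points yields $J_\pi f\le f+\int_0^tS(s)g\dd s$ for $\pi\in P_t$. Hence, for every finite $\La'\subset\La$,
\[
 \max_{\la\in\La'}\frac{S_\la(t)f-f}{t}\le\frac{S(t)f-f}{t}\le\frac1t\int_0^tS(s)g\dd s.
\]
As $t\downarrow0$, the right-hand side tends to $g$. The left-hand side tends to $\max_{\la\in\La'}A_\la f$, which is arbitrarily close to $g$ for suitable $\La'$. Thus, $f\in D(A)$ and $Af=g$.

The map $v\mapsto\sup_\la B_\la(\kappa-A_0)^{-1}v$ is a strict contraction on $L^p$, so $\kappa-A$ maps $D(A_0)$ onto $L^p$. It remains to show that $\kappa-A$ is injective on $D(A)$ for large $\kappa$. Let $Af_1-Af_2=\kappa w$ with $w:=f_1-f_2$. By sublinearity,
\[
 S(h)w\ge S(h)f_1-S(h)f_2=(1+\kappa h)w+o(h).
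\]
Applying $S(t)$, we see that the continuous function $\theta(t):=\|(S(t)w)^+\|_p$ satisfies $\theta(t+h)\ge(1+\kappa h)\theta(t)-o(h)$. Therefore, $\theta(t)\ge e^{\kappa t}\|w^+\|_p$. If $\kappa$ exceeds the growth rate of $S$, this forces $w^+=0$. By symmetry, $w=0$.
\end{proof}

The next result adapts the method of Miyadera and Voigt to envelopes.

\begin{proposition}\label{prop:miyadera}
Let $p\in[1,\infty)$. Assume that there exist $t_0>0$ and $\gamma<1$ with
\begin{equation}\label{eq:miyadera}
 \int_0^{t_0}\|FT(t)f\|_p\dd t\le\gamma\|f\|_p\quad\text{for all }f\in\DD.
\end{equation}
Then, the envelope exists on $L^p$, is a $C_0$-semigroup and satisfies \eqref{eq:gen}.
\end{proposition}

\begin{proof}
Let $Y:=L^1((0,t_0);L^p)$. For $f\in L^p$ and $g\in Y$, define
\[
 u(t):=T(t)f+\int_0^tT(t-s)g(s)\dd s\quad\text{for }t\in[0,t_0].
\]
First, let $f\in\DD$, and let $g$ be a step function with values in $\DD$. Then, $u(t)\in\DD$, and \eqref{eq:miyadera} and Minkowski's inequality give $\|Fu\|_Y\le\gamma(\|f\|_p+\|g\|_Y)$. Since $|Fu-Fv|\le F(u-v)$, the map $(f,g)\mapsto Fu$ extends to a map $\FF\colon L^p\times Y\to Y$ with Lipschitz constant $\gamma$. From $u'=A_\la u+g-B_\la u$, we get
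\[
 u(t)\ge S_\la(t-s)u(s)+\int_s^tS_\la(t-r)\big(g-\FF(f,g)\big)(r)\dd r\quad\text{for }0\le s\le t\le t_0.
\]
By continuity, this inequality holds for all $f\in L^p$ and $g\in Y$.

Given $f\in L^p$, let $g$ be the fixed point of $\FF(f,\cdot\,)$, and set $C(t)f:=u(t)$. Then, $u(t)\ge J_{t-s}u(s)$, and hence $J_\pi f\le C(t)f$ for $\pi\in P_t$ and $t\le t_0$. Moreover, $\|C(t)f\|_p\le(1-\gamma)^{-1}\|f\|_p$ and $C(t)f\to f$ as $t\downarrow0$. Since $J_\pi$ increases under refinement, we may take $C(t):=C(t/n)^n$ with $t/n\le t_0$ for larger $t$. Thus, the envelope exists and is a $C_0$-semigroup. Finally, for $f\in\DD$ and $\kappa>0$,
\begin{equation}\label{eq:laplace}
 \|Ff\|_p\le\int_0^\infty e^{-\kappa t}\|FT(t)(\kappa-A_0)f\|_p\dd t\le\frac{\gamma}{1-e^{-\kappa t_0}}\|(\kappa-A_0)f\|_p,
\end{equation}
so that Lemma \ref{lem:gen} applies.
\end{proof}

\begin{lemma}\label{lem:jensen}
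Let $1\le q<p<\infty$. If the envelope exists on $L^q$ and is a $C_0$-semigroup, then the same is true on $L^p$.
\end{lemma}

\begin{proof}
By Jensen's inequality, $|J_\pi f|^{p/q}\le J_\pi|f|^{p/q}$. Hence, we can choose $C(t)f:=(S(t)|f|^{p/q})^{q/p}$, and $\sup_{t\le1}\|S(t)\|_{p\to p}<\infty$. By \eqref{eq:nisio}, the two envelopes agree on $L^q\cap L^\infty$ and do not increase the supremum norm. Thus, $S(t)f\to f$ in $L^p$ for $f$ in this dense subspace. The claim follows from $|S(t)f-S(t)g|\le S(t)|f-g|$.
\end{proof}

\section{Nonexistence of semigroup envelopes}\label{sec:non}

For a Borel set $O$, the number $(J_\pi1_O)(x)$ is the best probability of ending in $O$ for a controller who starts in $x$ and chooses a triplet at each time in $\pi$. The following is our first main result. It holds for every family with \eqref{eq:levy}.

\begin{theorem}\label{thm:singular}
Assume that \eqref{eq:dini} fails, and let $t>0$.
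\begin{itemize}
 \item[(i)] For every ball $K\subset\R^d$ and every $\ep>0$, there is a ball $K'$ with the following property. For each $\de>0$, there exist an open set $O\subset K'$ and $\pi\in P_t$ with
 \[
  |O|<\de\quad\text{and}\quad\int_K(1-J_\pi1_O)\dd x<\ep.
 \]
 \item[(ii)] For every $\de>0$, there is an open set $O\subset\R^d$ with $|O|<\de$ and
 \[
  \sup_{\pi\in P_t}J_\pi1_O=1\quad\text{almost everywhere on }\R^d.
 \]
\end{itemize}
\end{theorem}

\begin{proof}
Part (ii) follows from (i) by taking the union of the sets obtained for the balls of radius $j$ around $0$, with $1/j$ and $2^{-j}\de$ in place of $\ep$ and $\de$. We prove (i) in four steps.

\emph{Step 1: Choice of scales.} We claim that there are $t_k>0$, $\xi_k\in\R^d$ and $\la_k\in\La$, for $k\ge1$, such that $\sum_kt_k<t$ and the numbers $z_{kl}:=t_l\beta_{\la_l}(\xi_k)$ satisfy
\begin{equation}\label{eq:scales}
 t_la(\xi_k)+|z_{kl}|\le\tfrac14\,2^{k-l}\quad\text{for }k\le l,\qquad\sum_k|z_{kk}|^2=\infty.
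\end{equation}
First, assume that $\omega(2^k)\le2^k$ for all large $k$. For these $k$, let $t_k:=2^{-k}/8$, and choose $\xi_k$ and $\la_k$ with $a(\xi_k)\le2^k$ and $|\beta_{\la_k}(\xi_k)|\ge\omega(2^k)/2$. Since \eqref{eq:dinisum} fails, the claim follows after discarding finitely many indices and renumbering.

Otherwise, there are pairs $(\xi,\la)$ with $a(\xi)\le|\beta_\la(\xi)|$ and $|\beta_\la(\xi)|$ arbitrarily large. We choose such pairs $(\xi_l,\la_l)$ inductively, and put $t_l:=1/(8|\beta_{\la_l}(\xi_l)|)$. Then, $|z_{ll}|=1/8$ and the inequality in \eqref{eq:scales} holds for $k=l$. By \eqref{eq:growth}, we can make $t_l$ so small that it holds for all $k<l$ as well, and that $t_l<2^{-l}t$.

\emph{Step 2: A randomized control.} Fix $n\in\N$ and $x\in\R^d$, and let $t_0:=t-\sum_{k=1}^nt_k$. We take independent random variables $Y_0$ and $\phi_k,Y_k',Y_k''$, for $1\le k\le n$. The phases $\phi_k$ are uniform on $\R/2\pi\Z$, and $Y_0$, $Y_k'$ and $Y_k''$ have the laws $\mu^0_{t_0}$, $\mu^{\la_k}_{t_k}$ and $\mu^0_{t_k}$, respectively. Define $X_0:=x+Y_0$ and
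\[
 \Theta_k:=\xi_k\cdot X_{k-1}+\phi_k,\qquad Y_k:=\begin{cases}Y_k',&\cos\Theta_k>0,\\ Y_k'',&\cos\Theta_k\le0,\end{cases}\qquad X_k:=X_{k-1}+Y_k.
\]
Let $\pi\in P_t$ have the successive step lengths $t_0,\dots,t_n$. Conditionally on $\phi=(\phi_1,\dots,\phi_n)$, the sequence $(X_k)$ is a Markov chain which, depending on its position, uses either $S_{\la_k}(t_k)$ or $T(t_k)$ in the $k$-th step. Hence, for every value of $\phi$ and every Borel set $O$,
\begin{equation}\label{eq:control}
 \P(X_n\in O\,|\,\phi)\le(J_\pi1_O)(x)\quad\text{for almost all }x.
\end{equation}
On the other hand, given all variables with index less than $k$, the angle $\Theta_k$ is uniform and independent of $(Y_k',Y_k'')$. Therefore, $Y_0,(\Theta_1,Y_1),\dots,(\Theta_n,Y_n)$ are independent, their laws do not depend on $x$, and
\begin{equation}\label{eq:char}
\begin{aligned}
 \E\big[e^{i\xi\cdot Y_l}\big]&=\tfrac12\,e^{-t_l\psi_0(\xi)}\big(e^{t_l\beta_{\la_l}(\xi)}+1\big),\\
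 \E\big[e^{i\Theta_l+i\xi\cdot Y_l}\big]&=\tfrac1\pi\, e^{-t_l\psi_0(\xi)}\big(e^{t_l\beta_{\la_l}(\xi)}-1\big).
\end{aligned}
\end{equation}
In particular, $X_n-x$ has the characteristic function $e^{-t\psi_0}\prod_{l=1}^n\frac12(e^{t_l\beta_{\la_l}}+1)$. By \eqref{eq:growth}, it converges locally uniformly as $n\to\infty$, so the laws of $X_n-x$ are tight. We fix an open ball $K'$ such that
\begin{equation}\label{eq:tight}
 |K|\,\P(X_n\notin K')\le\ep/2\quad\text{for all }n\in\N\text{ and }x\in K.
\end{equation}

\emph{Step 3: A statistic which detects the control.} Let
\[
 W_k:=e^{i(\xi_k\cdot X_n+\phi_k)}=e^{i\Theta_k}\prod_{l=k}^ne^{i\xi_k\cdot Y_l},\qquad m_k:=\E[W_k],\qquad M_n:=\sum_{k=1}^n|m_k|^2.
\]
The numbers $m_k$ do not depend on $x$. We have $|z|/2\le|e^z-1|\le2|z|$ for $|z|\le1/4$. Thus, \eqref{eq:scales} and \eqref{eq:char} give
\begin{equation}\label{eq:near}
 \big|\E\big[e^{i\xi_k\cdot Y_l}\big]\big|\ge1-\tfrac14\,2^{k-l}\quad\text{for }k<l,
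\end{equation}
and $|m_k|\ge\frac1\pi\cdot\frac34\cdot\frac12|z_{kk}|\cdot\frac34\ge|z_{kk}|/12$. Hence, $M_n\to\infty$. Consider the random trigonometric polynomial
\[
 Z(y):=\re\sum_{k=1}^n\overline{m_k}\,e^{i(\xi_k\cdot y+\phi_k)}.
\]
For deterministic $y$, we have $\E[Z(y)^2]=M_n/2$, whereas $\E[Z(X_n)]=M_n$.

To estimate the variance of $Z(X_n)=\re\sum_k\overline{m_k}W_k$, we replace one pair $(\Theta_l,Y_l)$ by an independent copy. This does not affect $W_k$ for $k>l$. For $k\le l$, it changes $W_k$ by at most $2\cdot2^{(k-l)/2}$ in $L^2(\P)$. Indeed, this is trivial for $k=l$, and, for $k<l$, the squared norm of the change is $2(1-|\E[e^{i\xi_k\cdot Y_l}]|^2)\le2^{k-l}$ by \eqref{eq:near}. By the Efron-Stein inequality \cite[Theorem 3.1]{BLM}, the variance of a function of independent variables is at most half the sum of the mean squares of the changes caused by such replacements. Together with Young's convolution inequality, this yields
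\[
 \Var Z(X_n)\le2\sum_{l=1}^n\Big(\sum_{k=1}^l2^{(k-l)/2}|m_k|\Big)^2\le24M_n.
\]

\emph{Step 4: Conclusion.} The open set $O:=\{y\in K'\colon Z(y)>M_n/2\}$ is determined by $\phi$ and does not depend on $x$. By Chebyshev's inequality,
\[
 \E|O|\le\frac{2|K'|}{M_n}\quad\text{and}\quad\P(X_n\notin O)\le\frac{96}{M_n}+\P(X_n\notin K').
\]
In view of \eqref{eq:tight}, for sufficiently large $n$,
\[
 \E\bigg[\frac{|O|}{\de}+\frac1\ep\int_K\P(X_n\notin O\,|\,\phi)\dd x\bigg]<1.
\]
We fix a value of $\phi$ for which the expression in brackets is less than $1$, and apply \eqref{eq:control}. The proof is complete.
\end{proof}

\begin{definition}
An \emph{$L^p$-like function space} is an order ideal $X$ in the space of equivalence classes of measurable functions on $\R^d$, which contains the indicators of all balls and is a Banach lattice with order continuous norm. We say that $\La$ is \emph{dominated on $X$} if there exist $t>0$ and a bounded operator $U\colon X\to X$ with $J_\pi f\le Uf$ for all $\pi\in P_t$ and all $f\in X\cap L^\infty$ with $f\ge0$.
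\end{definition}

If the semigroups $S_\la$ act on $X$ and have an upper bound $S$, then $\La$ is dominated on $X$ with $U=S(t)$.

\begin{corollary}\label{cor:non}
If \eqref{eq:dini} fails, then $\La$ is not dominated on any $L^p$-like function space. In particular, the envelope does not exist on $L^p$ for any $p\in[1,\infty)$.
\end{corollary}

\begin{proof}
Fix a ball $K$, and let $t$ and $U$ be as in the definition. By Theorem \ref{thm:singular}, there are subsets $O_j$ of a fixed ball and $\pi_j\in P_t$ with $0<|O_j|<2^{-j}$ and $\int_KJ_{\pi_j}1_{O_j}\dd x\ge|K|/2$. The indicators of $\bigcup_{i\ge j}O_i$ decrease to $0$, so that $\ep_j:=\|1_{O_j}\|_X\to0$. Hence,
\[
 0\le J_{\pi_j}1_{O_j}\le\ep_jU(\ep_j^{-1}1_{O_j})\to0\quad\text{in }X.
\]
A subsequence of $(J_{\pi_j}1_{O_j})_j$ thus tends to $0$ almost everywhere. Since these functions are bounded by $1$, this contradicts dominated convergence.
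\end{proof}

\section{Existence of semigroup envelopes}\label{sec:ex}

We now show that \eqref{eq:dini} implies the estimate \eqref{eq:miyadera} for each single operator $B_\la$. The key is the following lemma. Its last factor measures the decay of the $L^p$-norm, and will telescope when we sum over time scales.

\begin{lemma}\label{lem:trunc}
Assume \eqref{eq:dini}, and let $p\in(1,2]$. Then, there exist $C>0$ and a function $\eta\colon(0,1]\to(0,\infty)$ with $\int_0^1\eta(t)\frac{\mathrm{d}t}{t}<\infty$ such that
\[
 \|S_\la(t)u-T(t)u\|_p\le C\eta(t)\|u\|_p+C\eta(t)^{1-1/p}\Big((1+t)\|u\|_p^p-\|T(t)u\|_p^p\Big)^{1/p}
\]
for all $\la\in\La$, $t\in(0,1]$ and $u\in L^1\cap L^\infty$ with $u\ge0$.
\end{lemma}

\begin{proof}
We define
\[
 \eta(t):=t+\sum_{k\ge0}4^{-k}\omega(2^k)^2\min\big\{2^kt,(2^kt)^{-1}\big\}.
\]
The required integrability follows from \eqref{eq:dinisum}. Fix $\la$ and $t$, and write $\eta:=\eta(t)$, $Q:=S_\la(t)-T(t)$ and
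\[
 \EE(g):=(1+t)\|g\|_2^2-\|T(t)g\|_2^2\quad\text{for }g\in L^2.
\]
Below, $V$ denotes either of the operators $S_\la(t)$ and $T(t)$, and $\mu$ is the corresponding probability measure. Notice that
\begin{equation}\label{eq:var}
\begin{aligned}
 \|g\|_2^2-\|Vg\|_2^2&=\iint\big(g(x+y)-Vg(x)\big)^2\dd\mu(y)\dd x\\
 &=\frac12\iiint\big(g(x+y)-g(x+y')\big)^2\dd\mu(y)\dd\mu(y')\dd x.
\end{aligned}
\end{equation}

We first show that
\begin{equation}\label{eq:l2}
 \|Qg\|_2^2\le C\eta\,\EE(g)\quad\text{and}\quad\|g\|_2^2-\|Vg\|_2^2\le C\,\EE(g).
\end{equation}
The quadratic form $\EE$ has the symbol $1+t-e^{-2ta}\ge c\min\{1,t(1+a)\}$. Since $\omega(r)/r\to0$, we have $|\beta_\la|\le a/2+C$, and thus $a/2-C\le\re\psi_\la\le3a/2+C$. By Plancherel's theorem, the upper bound gives the second inequality in \eqref{eq:l2}. The lower bound shows that the symbol of $Q$ is at most $Ct|\beta_\la|e^{-ta/2}$ in modulus. If $2^{k-1}\le1+a(\xi)<2^k$ and $s:=2^kt$, its squared modulus at $\xi$ is therefore at most
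\[
 C4^{-k}\omega(2^k)^2s^2e^{-s/2}\le C4^{-k}\omega(2^k)^2\min\{s,s^{-1}\}\min\{1,s\}\le C\eta\min\{1,s\}.
\]
This proves \eqref{eq:l2}, and hence the lemma for $p=2$.

Now, let $p<2$ and $v:=u^{p/2}$. For $\ell>0$, we split $u=u\wedge\ell+(u-\ell)^+$, so that
\[
 |Qu|\le|Q(u\wedge\ell)|+\sum_VV(u-\ell)^+.
\]
We estimate the first term by \eqref{eq:l2}, and the other two in $L^1$ on the sets $\{Vu\le\ell/2\}$. Chebyshev's inequality gives
\begin{equation}\label{eq:dist}
\begin{aligned}
 \big|\{|Qu|>3\eta\ell\}\big|&\le\frac{C\,\EE(u\wedge\ell)}{\eta\ell^2}+\sum_V\big|\{Vu>\ell/2\}\big|\\
 &\quad+\sum_V\frac1{\eta\ell}\int_{\{Vu\le\ell/2\}}V(u-\ell)^+\dd x.
\end{aligned}
\end{equation}
We multiply by $\ell^{p-1}$ and integrate over $\ell>0$. By \eqref{eq:var} and Lemma \ref{lem:elem} (i),
\[
 \int_0^\infty\EE(u\wedge\ell)\,\ell^{p-3}\dd\ell\le C\,\EE(v).
\]
The second term in \eqref{eq:dist} contributes at most $C\|u\|_p^p$. For the third term, we use Lemma \ref{lem:elem} (ii) and Jensen's inequality $(Vu)^{p/2}\ge Vv$. Together with \eqref{eq:var} and \eqref{eq:l2}, they yield
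\begin{align*}
 \int_0^\infty\ell^{p-2}&\int_{\{Vu\le\ell/2\}}V(u-\ell)^+\dd x\dd\ell\\
 &\le C\iint\Big(\big(v(x+y)-(Vu(x))^{p/2}\big)^+\Big)^2\dd\mu(y)\dd x\\
 &\le C\big(\|v\|_2^2-\|Vv\|_2^2\big)\le C\,\EE(v).
\end{align*}
Altogether,
\[
 \|Qu\|_p^p\le C\eta^p\|u\|_p^p+C\eta^{p-1}\EE(v).
\]
Finally, let $V=T(t)$. The first integral in \eqref{eq:var}, with $g=v$, can only increase if the mean $Vv(x)$ is replaced by $(Vu(x))^{p/2}$. We then apply Lemma \ref{lem:elem} (iii), whose linear term has $\mu$-integral zero, and obtain
\[
 \|v\|_2^2-\|T(t)v\|_2^2\le C\big(\|u\|_p^p-\|T(t)u\|_p^p\big).
\]
Since $\|v\|_2^2=\|u\|_p^p$, the assertion follows.
\end{proof}

\begin{proposition}\label{prop:key}
Assume \eqref{eq:dini}. Then, for all $p\in(1,2]$ and $\gamma>0$, there exists some $t_0>0$ such that
\[
 \int_0^{t_0}\|B_\la T(t)f\|_p\dd t\le\gamma\|f\|_p\quad\text{for all }\la\in\La\text{ and }f\in\DD.
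\]
\end{proposition}

\begin{proof}
Fix $\la$, and write $B:=B_\la$. None of the constants below depends on $\la$. For $z\in\mathbb C$, let $T^z(t)$ be the Fourier multiplier with symbol $e^{-t\psi_0+zt\beta_\la}$. For $z\in[0,1]$,
\begin{equation}\label{eq:tz}
 T^z(t)=S_\la(zt)T\big((1-z)t\big)
\end{equation}
is a contraction on $L^1$. Put $\ep(t):=t+\sup_{r\ge1/t}\omega(r)/r$. Then, $\ep(t)\to0$ as $t\downarrow0$ and $t|\beta_\la|\le\ep(t)\max\{1,ta\}$. Hence, on the disc $|z|<1/(2\ep(t))$, the operators $T^z(t)$ have norm at most $2$ on $L^2$ and depend holomorphically on $z$, with derivative $tBT^z(t)$. By Lemma \ref{lem:stein}, there is some $t_1\in(0,1]$ such that
\begin{equation}\label{eq:small}
 \|tBT^z(t)g\|_p\le\tfrac12\|g\|_p\quad\text{for all }z\in[0,1],\ t\in(0,t_1]\text{ and }g\in\DD.
\end{equation}

Let $Q(t):=S_\la(t)-T(t)=T^1(t)-T^0(t)$ and $f\in\DD$. Taylor's formula in $z$ gives
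\[
 \frac{Q(t)T(t)f}{t}=BT(2t)f+\int_0^1(1-z)\,tBT^z(t)\,BT(t)f\dd z.
\]
By \eqref{eq:small}, $\|BT(2t)f\|_p\le\frac1t\|Q(t)T(t)f\|_p+\frac14\|BT(t)f\|_p$ for $t\le t_1$. We integrate over $(0,t_0)$ with $t_0\le t_1$. Since $\|BT(t)f\|_p\le\|Bf\|_p$, the last term has a finite integral and can be absorbed. This leads to
\begin{equation}\label{eq:absorb}
 \int_0^{t_0}\|BT(t)f\|_p\dd t\le4\int_0^{t_0}\|Q(t)T(t)f\|_p\,\frac{\mathrm{d}t}{t}.
\end{equation}

Let $g$ be one of the functions $f^+$ and $f^-$. Then, $h(t):=\|T(t)g\|_p^p$ is nonnegative and nonincreasing, so that
\[
 \int_0^1\big((1+t)h(t)-h(2t)\big)\frac{\mathrm{d}t}{t}\le(1+\log2)\|g\|_p^p.
\]
By Lemma \ref{lem:trunc} with $u=T(t)g$ and H\"older's inequality, the right-hand side of \eqref{eq:absorb} is at most $C(\si+\si^{1-1/p})\|f\|_p$, where $\si:=\int_0^{t_0}\eta(t)\frac{\mathrm{d}t}{t}$. Since $\si\to0$ as $t_0\downarrow0$, the proof is complete.
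\end{proof}

We call $\La$ \emph{finite-dimensional} if the functions $(\psi_\la)_{\la\in\La}$ span a finite-dimensional real vector space. The following is our second main result.

\begin{theorem}\label{thm:main}
Let $\La$ be finite-dimensional. Then, the following statements are equivalent:
\begin{itemize}
 \item[(i)] Condition \eqref{eq:dini} holds.
 \item[(ii)] The semigroup envelope exists on $L^p$ for every $p\in(1,\infty)$.
 \item[(iii)] The semigroup envelope exists on $L^p$ for some $p\in[1,\infty)$.
 \item[(iv)] The family $\La$ is dominated on some $L^p$-like function space.
\end{itemize}
In this case, for every $p\in(1,\infty)$, the envelope is a monotone sublinear $C_0$-semigroup on $L^p$, and its generator is given by \eqref{eq:gen}.
\end{theorem}

\begin{proof}
Clearly, (ii) implies (iii), and (iii) implies (iv). By Corollary \ref{cor:non}, (iv) implies (i).

Assume (i), and choose a basis $\beta_{\la_1},\dots,\beta_{\la_m}$ of the real span of $(\beta_\la)_{\la\in\La}$. The real and imaginary parts of point evaluations span the dual of this space. By \eqref{eq:growth}, the coordinates of the functions $\beta_\la$ are therefore bounded, so that
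\[
 Ff\le C\sum_{j=1}^m|B_{\la_j}f|\quad\text{for all }f\in\DD.
\]
For $p\in(1,2]$, Proposition \ref{prop:key} now gives \eqref{eq:miyadera} with arbitrarily small $\gamma$, and all claims follow from Proposition \ref{prop:miyadera}.

Let $p>2$. By Lemma \ref{lem:jensen}, the envelope exists on $L^p$ and is a $C_0$-semigroup. By \eqref{eq:laplace}, the norm of the Fourier multiplier $B_{\la_j}(\kappa-A_0)^{-1}$ on $L^{p/(p-1)}$ tends to $0$ as $\kappa\to\infty$. By duality, it has the same norm on $L^p$. Hence, \eqref{eq:relbound} holds, and Lemma \ref{lem:gen} yields \eqref{eq:gen}.
\end{proof}

\begin{corollary}
Let $\La$ be finite-dimensional with \eqref{eq:dini}, and let $p\in(1,\infty)$. Then, for every $f\in D(A_0)$, the HJB equation \eqref{eq:hjb} has a unique solution $u\in C^1([0,\infty);L^p)$ with $u(t)\in D(A_0)$ for all $t\ge0$. It is given by $u(t)=\sup_{\pi\in P_t}J_\pi f$.
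\end{corollary}

\begin{proof}
By \cite[Corollary 3.8]{DKN}, for $f\in D(A)$, the orbit $S(\cdot)f$ is the unique classical solution to $u'=Au$ with $u(0)=f$. By \eqref{eq:gen}, this equation is \eqref{eq:hjb}.
\end{proof}

For infinite-dimensional families, the operators $J_t$ are maximal operators, which may be bounded only for large $p$. If the uncertainty is of lower order, this is the only obstruction, up to the endpoint.

\begin{theorem}\label{thm:lower}
Let $q\in[1,\infty)$. Assume that there are $N,\de>0$ with
\begin{equation}\label{eq:lower}
 \|FT(t)f\|_\infty\le Nt^{\de-1}\|f\|_\infty\quad\text{for all }t\in(0,1]\text{ and }f\in\DD.
\end{equation}
\begin{itemize}
 \item[(i)] If the envelope exists on $L^q$ and is a $C_0$-semigroup, then the norms $\|J_t\|_{q\to q}$, $t\in(0,1]$, are bounded.
 \item[(ii)] If these norms are bounded, then, for every $p\in(q,\infty)$, the envelope exists on $L^p$, is a $C_0$-semigroup and satisfies \eqref{eq:gen}.
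\end{itemize}
\end{theorem}

\begin{proof}
(i) This follows from $|J_tf|\le S(t)|f|$ and the exponential bound for $S$.

(ii) By \eqref{eq:lower}, $B_\la T(t)$ is the convolution with a measure of total variation at most $Nt^{\de-1}$. Since $n^n\le e^nn!$, the series
\[
 T_\la^z(t):=T(t)+\sum_{n\ge1}\frac{z^n}{n!}\big(tB_\la T(t/n)\big)^n
\]
defines the convolution with a measure of total variation at most $2$, whenever $|z|<R:=(2eNt^\de)^{-1}$. Comparing symbols, we see that it is the operator $T^z(t)$ from the proof of Proposition \ref{prop:key}. Let $\la(\cdot)\colon\R^d\to\La$ be measurable with finitely many values, and define $(U(z)f)(x):=(T^z_{\la(x)}(t)f)(x)$. Then, $\|U(z)\|_{\infty\to\infty}\le2$ for $|z|<R$. For small $t$ and $z\in[0,1]$, \eqref{eq:tz} gives $|U(z)f|\le J_{zt}T((1-z)t)|f|$, so that these operators are uniformly bounded on $L^q$. By Lemma \ref{lem:stein}, $\|U'(0)\|_{p\to p}\le Ct^{\de(1-q/p)}$ for small $t$. Taking the supremum over $\la(\cdot)$, we obtain
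\[
 \|FT(t)f\|_p\le Ct^{\de(1-q/p)-1}\|f\|_p\quad\text{for all }f\in\DD.
\]
Thus, Proposition \ref{prop:miyadera} applies.
\end{proof}

\begin{remark}
Assume that all $\Si_\la$ equal one positive definite matrix, and that $\sup_\la\int1\wedge|y|^\alpha\dd\nu_\la(y)<\infty$ for some $\alpha\in[1,2)$. Then, \eqref{eq:lower} holds with $\de=1-\alpha/2$. This follows from Taylor's formula and the bounds $\|\nabla^jT(t)f\|_\infty\le Ct^{-j/2}\|f\|_\infty$ for $j=0,1,2$.
\end{remark}

\section{Convex semigroups with variable coefficients}\label{sec:var}

In this section, $\Om\subset\R^d$ is open, $p\in[1,\infty)$, and $S$ is an arbitrary convex monotone $C_0$-semigroup on $L^p(\Om)$, whose generator $A$ satisfies $C_c^\infty(\Om)\subset D(A)$. We consider operators of the form
\begin{equation}\label{eq:affine}
 L_if=\tr(\Si_i\nabla^2f)+b_i\cdot\nabla f+c_if+k_i,
\end{equation}
where $\Si_i$ takes values in the symmetric matrices, $\Si_i$, $b_i$ and $c_i$ have entries in $L^p_{\rm loc}(\Om)$, and $k_i\in L^p(\Om)$. They need not generate semigroups. The following is our third main result.

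\begin{theorem}\label{thm:rigid}
If $Af\ge\max\{L_1f,L_2f\}$ for all $f\in C_c^\infty(\Om)$, then $\Si_1=\Si_2$ almost everywhere. In particular, if $Af=\sup_{i\in I}L_if$ on $C_c^\infty(\Om)$ for a family of operators of the form \eqref{eq:affine}, then all of them have the same principal part.
\end{theorem}

\begin{proof}
By \cite[Corollary 2.4]{DKN}, there are $L\ge1$ and $r>0$ such that the operators $S(s)$, $s\in[0,1]$, are $L$-Lipschitz on the ball of radius $2r$ around $0$. Fix a positive linear functional $\mu$ on $L^p(\Om)$ of norm at most $1$. For $t\in(0,1]$, let
\[
 \Phi_s(f):=\mu\big(S(s)f\big)\quad\text{and}\quad\Psi_t(f):=\sup_{0\le s<t}\Phi_s(f).
\]
Each $\Phi_s$ is monotone, convex and continuous, and hence weakly lower semicontinuous.

\emph{Step 1: A comparison estimate.} Let $f,v\in C_c^\infty(\Om)$, and assume that $w(\si):=f+\si v$ satisfies $\|w(\si)\|_p\le r$ for $\si\in[0,h]$. We claim that, for $s+h\le1$,
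\begin{equation}\label{eq:compare}
 \Phi_{s+h}(f)\ge\Phi_s(w(h))-Lh\sup_{\si\in[0,h]}\big\|(v-Aw(\si))^+\big\|_p.
\end{equation}
Indeed, $w(\si+\de)\le S(\de)w(\si)+\de(v-Aw(\si))^++o(\de)$ as $\de\downarrow0$. Thus, the continuous function $\si\mapsto\Phi_{s+h-\si}(w(\si))$ has upper right derivative at most $L\|(v-Aw(\si))^+\|_p$, which proves \eqref{eq:compare}.

\emph{Step 2: The gain from one oscillation.} Fix $\xi\in\R^d\setminus\{0\}$, $\ep>0$ and $\ph\in C_c^\infty(\Om)$ with $\ph\ge0$. Let $\alpha_i:=\xi\cdot\Si_i\xi$ and
\[
 H_0(x,y):=\ph(x)\max_{i=1,2}\big(-\alpha_i(x)\cos y\big)\quad\text{for }x\in\Om\text{ and }y\in\R/2\pi\Z.
\]
We denote averages over $y$ by a bar, so that $\overline{H}_0=\frac1\pi\ph|\alpha_1-\alpha_2|$. Approximating the coefficients in $L^p$ and $|\cos y|$ uniformly, we find $H\in C_c^\infty(\Om\times\R/2\pi\Z)$, and then $\tau>0$, with
\[
 \Big\|\sup_y|H-H_0|\Big\|_p\le\ep\quad\text{and}\quad\tau\Big\|(|\alpha_1|+|\alpha_2|)\sup_y|\partial_y^2H|\Big\|_p\le\ep.
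\]
Put $M:=\|\ph\|_p+\tau\|\sup_y|H|\|_p$, $e_n(x):=\ph(x)\cos(n\xi\cdot x)$ and $H_n(x):=H(x,n\xi\cdot x)$. Let $\kappa>0$ and $g\in C_c^\infty(\Om)$ with $\|g\|_p+\kappa M\le r$. We apply Step 1 with
\[
 f:=g+\kappa e_n,\qquad v:=\kappa n^2H_n,\qquad h:=\tau/n^2.
\]
Uniformly in $\si\in[0,h]$, and up to terms of order $O(n)$ in $L^p(\Om)$,
\[
 L_iw(\si)=\kappa n^2\alpha_i\big(-e_n+\si n^2(\partial_y^2H)(x,n\xi\cdot x)\big).
\]
Hence, $\|(v-Aw(\si))^+\|_p\le2\kappa n^2\ep+O(n)$. Moreover, $w(h)$ converges weakly to $g+\kappa\tau\overline H$ as $n\to\infty$. We pass to the limit in \eqref{eq:compare} for fixed $s<t$, and take the supremum over $s$. This gives
\begin{equation}\label{eq:gain}
 \liminf_{n\to\infty}\Psi_t(g+\kappa e_n)\ge\Psi_t(g+\kappa\tau\overline H)-2L\kappa\tau\ep.
\end{equation}

\emph{Step 3: Superposition.} Fix $\rho>0$ with $\rho M\le r$. For $N\in\N$, let $\kappa:=\rho/N$, and write $\rho\tau\overline H$ as a sum of $N$ copies of $\kappa\tau\overline H$. By \eqref{eq:gain}, we can replace these copies, one after the other, by functions $\kappa e_{n_j}$, decreasing $\Psi_t$ by at most $3L\kappa\tau\ep$ each time. Since $e_n\to0$ weakly in $L^2$, we can also arrange that $|\int e_{n_i}e_{n_j}\dd x|\le1/N$ for $i\ne j$. The function $g_N:=\frac\rho N\sum_{j=1}^Ne_{n_j}$ then satisfies
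\[
 \Psi_t(g_N)\ge\Psi_t(\rho\tau\overline H)-3L\rho\tau\ep,\qquad|g_N|\le\rho\ph,\qquad\|g_N\|_2^2\le C/N.
\]
Thus, $g_N\to0$ in $L^p(\Om)$, and $\Psi_t(0)\ge\Psi_t(\rho\tau\overline H)-3L\rho\tau\ep$. Letting $t\downarrow0$, we obtain $\mu(\overline H)\le3L\ep$, and therefore $\mu(\overline H_0)\le(3L+1)\ep$. Since $\ep$, $\mu$ and $\ph$ were arbitrary, $\xi\cdot\Si_1\xi=\xi\cdot\Si_2\xi$ almost everywhere. The assertion follows by polarization.
\end{proof}

\section{Examples}\label{sec:examples}

We return to L\'evy semigroups, and let $p\in(1,\infty)$. The first four examples are finite-dimensional, so that Theorem \ref{thm:main} applies.

\begin{example}[Uncertain covariance]
As $s\to\infty$, we have $s^{-2}\psi_\la(s\xi)\to\frac12\xi\cdot\Si_\la\xi$. If $\Si_\la\ne\Si_0$ for some $\la$, it follows that $\omega(r)\ge cr$ for large $r$, and \eqref{eq:dini} fails. In particular, the $G$-heat equation of \cite{Peng} has no envelope on any $L^p$-like function space unless it is linear. By Corollary \ref{cor:non}, no choice of drifts or jumps can repair this.
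\end{example}

\begin{example}[Uncertain intensity]
Let $\psi_\la=\la\psi$ for $\la\in[1,2]$ and a characteristic exponent $\psi$, which we take as the reference. Then, $\omega(r)=\sup\{|\psi(\xi)|\colon\re\psi(\xi)\le r\}$. If $\re\psi$ is unbounded, it takes all positive values, and $\omega(r)\ge r$. Otherwise, $\omega(r)=\sup|\psi|$ for large $r$. Hence, the envelope exists on $L^p$ if and only if $\psi$ is bounded. Thus, the compound Poisson processes of \cite[Example 5.4]{DKN} are the only L\'evy processes that allow for an uncertain intensity.
\end{example}

\begin{example}[Uncertain drift]
Let $\psi_0$ be arbitrary and $\psi_\la(\xi):=\psi_0(\xi)-i\la\cdot\xi$ for $\la\in\R^d$ with $|\la|\le1$. Then, \eqref{eq:hjb} reads $u'=A_0u+|\nabla u|$, and
\[
 \omega(r)=\sup\{|\xi|\colon\re\psi_0(\xi)\le r\}.
\]
If $\re\psi_0(\xi)$ is comparable to $|\xi|^\alpha(\log|\xi|)^\kappa$ for large $|\xi|$, with $\alpha>0$, then $\omega(r)$ is comparable to $r^{1/\alpha}(\log r)^{-\kappa/\alpha}$ for large $r$. Hence, the envelope exists on $L^p$ if and only if $\alpha>1$, or $\alpha=1$ and $\kappa>\frac12$. In particular, it does not exist for the Cauchy process.
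\end{example}

\begin{example}[Brownian motion with optional jumps]
Let $d=1$ and $\kappa>1$, and consider the two exponents $\psi_0(\xi):=\xi^2/2$ and
\[
 \psi_1(\xi):=\psi_0(\xi)+\int_{|y|<1/2}\frac{1-\cos(\xi y)}{|y|^3\,|\log|y||^\kappa}\dd y.
\]
For large $r$, $\omega(r)$ is comparable to $r(\log r)^{1-\kappa}$. Hence, the envelope exists on $L^p$ if and only if $\kappa>\frac32$. Notice that, for every $\kappa>1$, the operator $B_1$ has relative bound zero with respect to $A_0$ on $L^2$. Thus, relative boundedness does not suffice, even with a fixed nondegenerate Gaussian part.
\end{example}

\begin{example}[Nonlocal Pucci operators]\label{ex:pucci}
Let $\alpha\in(0,2)$, and let $\rho\colon(0,\infty)\to[0,1]$ be nondecreasing. Let $\La$ consist of the triplets $(0,0,(1+k(y))|y|^{-d-\alpha}\dd y)$, where $k$ is measurable and even with $|k(y)|\le\rho(|y|)$. Then, the envelope exists on $L^p$ if and only if
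\begin{equation}\label{eq:rho}
 \int_0^1\rho(s)^2\,\frac{\mathrm{d}s}{s}<\infty.
\end{equation}
To see this, we take $k=0$ as the reference, so that $a(\xi)=c|\xi|^\alpha$. The choice $k(y)=\rho(|y|)$ gives $|\beta_\la(\xi)|\ge c\rho(1/|\xi|)|\xi|^\alpha$. Hence, \eqref{eq:rho} is necessary by Corollary \ref{cor:non}.

Conversely, assume \eqref{eq:rho}. By Young's inequality, the numbers
\begin{align*}
 \ep_j&:=2^{-j\alpha}\int\big(1\wedge4^j|y|^2\big)\frac{\rho(|y|)}{|y|^{d+\alpha}}\dd y\\
 &\le C\sum_{i\in\Z}\rho(2^{-i})\min\big\{2^{(i-j)\alpha},2^{(j-i)(2-\alpha)}\big\}
\end{align*}
are square summable over $j\ge0$. Let $p\le2$, and let $f=\sum_{j\ge0}f_j$ be a Littlewood-Paley decomposition of $f\in\DD$. We use the standard estimates $\sum_j\|f_j\|_p^2\le C\|f\|_p^2$ and $\|T(t)f_j\|_p\le Ce^{-ct2^{j\alpha}}\|f_j\|_p$ for $t\le1$. Since
\[
 Fg\le\frac12\int\big|g(\,\cdot+y)+g(\,\cdot-y)-2g\big|\frac{\rho(|y|)}{|y|^{d+\alpha}}\dd y,
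\]
Bernstein's inequality gives $\|FT(t)f_j\|_p\le C\ep_j2^{j\alpha}\|T(t)f_j\|_p$. Therefore,
\[
 \int_0^{t_0}\|FT(t)f\|_p\dd t\le C\Big(\sum_{j\ge0}\ep_j^2\min\{1,t_02^{j\alpha}\}^2\Big)^{1/2}\|f\|_p.
\]
The constant tends to $0$ as $t_0\downarrow0$, and Proposition \ref{prop:miyadera} applies. The case $p>2$ follows from Lemma \ref{lem:jensen}.
\end{example}

\begin{example}[Uncertain jump size]
Let $A_0=\frac12\Delta$, and let the other generators be $A_yf:=\frac12\Delta f+f(\,\cdot+y)-f$ for $0<|y|\le1$. Then, $\omega\le2$, so that \eqref{eq:dini} holds. Let $t\le\frac12$, and let $\ph_t$ be the Gaussian kernel of $T(t)$. Since $\|\sup_{|y|\le1}\ph_t(\,\cdot+y)\|_1\le Ct^{-d/2}$, Jensen's inequality gives
\[
 \|FT(t)f\|_p\le Ct^{-d/(2p)}\|f\|_p.
\]
By Proposition \ref{prop:miyadera}, the envelope exists for $p>d/2$. On the other hand, let $f$ be the indicator of the ball of radius $\sqrt t$ around $0$. From $S_y(t)f\ge te^{-t}T(t)f(\,\cdot+y)$, we get $J_tf\ge ct$ on the unit ball. An envelope would thus satisfy
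\[
 ct\le\|T(1-t)J_tf\|_p\le\|S(1)f\|_p\le Ct^{d/(2p)},
\]
which is impossible for $p<d/2$ as $t\downarrow0$. Hence, the assumption that $\La$ is finite-dimensional cannot be dropped from Theorem \ref{thm:main}.
\end{example}

\appendix

\section{Auxiliary estimates}

\begin{lemma}\label{lem:elem}
Let $p\in(1,2)$. Then, there is some $C>0$ such that, for all $x,y\ge0$,
\begin{itemize}
 \item[(i)] $\int_0^\infty(x\wedge\ell-y\wedge\ell)^2\ell^{p-3}\dd\ell\le C(x^{p/2}-y^{p/2})^2$,
 \item[(ii)] $\int_{2y}^\infty(x-\ell)^+\ell^{p-2}\dd\ell\le C\big((x^{p/2}-y^{p/2})^+\big)^2$,
 \item[(iii)] $(x^{p/2}-y^{p/2})^2\le C\big(x^p-y^p-py^{p-1}(x-y)\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
All expressions are homogeneous of degree $p$, so we may assume that $x\vee y=1$.

If $x\wedge y\ge\frac12$, then $(x^{p/2}-y^{p/2})^2$ and the right-hand side of (iii) are comparable to $(x-y)^2$. The integral in (i) is at most $(x-y)^2\int_{1/2}^\infty\ell^{p-3}\dd\ell$, and the one in (ii) vanishes.

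If $x\wedge y\le\frac12$, then $(x^{p/2}-y^{p/2})^2$ and the right-hand side of (iii) are bounded above and away from zero, by compactness and strict convexity. The integrals in (i) and (ii) are bounded, since $1<p<2$, and the latter vanishes unless $x>y$.
\end{proof}

The next lemma is a variant of the argument by which Stein \cite{Stein70} proved the analyticity of symmetric Markov semigroups. In Section \ref{sec:ex}, it is applied to the coupling parameter instead of time.

\begin{lemma}\label{lem:stein}
Let $1\le q<p\le s\le\infty$ with $p<\infty$ and $\frac1p=\frac{1-\theta}{q}+\frac\theta s$, and let $R>1$ with $R^\theta\ge8$. Let $U(z)$, $|z|<R$, be a holomorphic family of linear operators on the complex space $L^s$ with $\|U(z)\|_{s\to s}\le M$. Assume that $\|U(z)f\|_q\le M\|f\|_q$ for all $z\in[0,1]$ and $f\in L^q\cap L^s$. Then,
\[
 \|U'(z)f\|_p\le32MR^{-\theta}\|f\|_p
\]
for all $z\in[0,1]$ and all integrable simple functions $f$, and hence for all $f\in\DD$.
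\end{lemma}

\begin{proof}
The function $z(\zeta):=\frac12+\frac14(R^\zeta+R^{-\zeta})$ maps the strip $0\le\re\zeta\le1$ into the disc $|z|<R$, and the imaginary axis onto $[0,1]$. By Stein's interpolation theorem \cite{Stein56}, applied to the vertical translates of $\zeta\mapsto U(z(\zeta))$, we have $\|U(z(\zeta))f\|_p\le M\|f\|_p$ whenever $\re\zeta=\theta$. The image of this line is an ellipse around $[0,1]$ with semi-axes $\frac14(R^\theta\pm R^{-\theta})$. Its length is at most $\pi R^\theta$, and its distance from $[0,1]$ is at least $R^\theta/8$. Cauchy's formula for the derivative gives the estimate for simple functions. It extends to $\DD$ by approximation in $L^p\cap L^s$.
\end{proof}

\end{document}
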